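# A short proof of the 4-clique cover theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, He and Xie proved that the Turán graph $T_{n,4}$ is the unique $n$-vertex graph that needs the most cliques to cover all of its 4-cliques. We give a short, self-contained proof for all $n\ge4$, including uniqueness. A fair game on the non-edges produces a random clique, and a general covering inequality turns its second moment into the exact bound.

## 1. Introduction

Let $\mathrm{CC}_t(G)$ be the least size of a family of cliques of $G$ such that every $t$-clique of $G$ lies in a member of the family. Call a list of integers *balanced* if any two entries differ by at most one. The Turán graph $T_{n,t}$ is the complete $t$-partite graph on $n$ vertices with balanced part sizes. It has no clique with more than $t$ vertices, so
$$\mathrm{CC}_t(T_{n,t})=P_t(n):=\prod_{j=0}^{t-1}\left\lfloor\frac{n+j}{t}\right\rfloor .$$

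**Theorem 1** (Chen, He and Xie [3])**.** *Every graph $G$ on $n\ge4$ vertices satisfies $\mathrm{CC}_4(G)\le P_4(n)$, with equality if and only if $G\cong T_{n,4}$.*

**Previous results.** The analogous statement for $t=2$ is due to Erdős, Goodman and Pósa [5]. Dau, Milenkovic and Puleo [4] proved it for $t=3$ and conjectured it for all $t$. Balogh, He, Krueger, Nguyen and Wigal [2] proved fractional and asymptotic versions, the latter using the regularity lemma and the nibble method. Building on their work, Zhang [9] proved the conjecture for each $t$ and all sufficiently large $n$, using the removal lemma and stability.

To my knowledge, [3] contains the only earlier proof of Theorem 1 for all $n$. That proof uses the case $t=3$ and clique-counting theorems of Erdős and of Moon and Moser. It reduces to clique number five, optimizes over greedy clique partitions, and improves the resulting bound with an auxiliary hypergraph. It has a separate argument for most $n\le104$ and five appendices of calculations.

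**What is new.** The proof below uses none of those ingredients and assumes no result from extremal graph theory. Its new step is a covering inequality, Lemma 3, which I have not seen elsewhere. Together with Cauchy–Schwarz, it reduces the theorem to an elementary inequality about lists of integers. The same argument proves the conjecture for $t=5$ with the explicit threshold $n\ge29$ (Section 6).

Two ingredients are borrowed. Lemma 2 is a classical theorem of Gallai [6], and we include its short proof. The game in Section 3 is a random form of Zykov symmetrization [10], and is essentially the compulsive gambler process of Aldous, Lanoue and Salez [1]. Symmetrization was applied to clique covers in [2], and in randomized form in [9].

## 2. A covering inequality

For a graph $F$, let $\theta(F)$ be the least number of cliques that partition $V(F)$. The next lemma is usually stated for colourings of the complement; see also [7, 8]. Our proof imitates the standard proof of Gallai's lemma on factor-critical graphs.

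**Lemma 2** (Gallai)**.** *If $F$ is connected and $\theta(F-v)<\theta(F)$ for every vertex $v$, then $|V(F)|\ge2\theta(F)-1$.*

*Proof.* Call a partition into $\theta(F)$ cliques *optimal*, and call a vertex a *singleton* if it forms a class by itself. By hypothesis, every vertex is a singleton of some optimal partition. Two singletons of an optimal partition are never adjacent, since they could be merged.

It suffices to find an optimal partition with at most one singleton. Suppose there is none. Choose an optimal partition $\mathcal P$ and two of its singletons $u,v$ so that the number of singletons is least and, subject to this, the distance from $u$ to $v$ is least. Let $z$ follow $u$ on a shortest path to $v$. Then $z\ne v$. Among the optimal partitions in which $z$ is a singleton, choose one, $\mathcal Q$, that shares the most classes with $\mathcal P$.

We claim that every singleton $y\ne z$ of $\mathcal Q$ is a singleton of $\mathcal P$. Otherwise let $C\ne\{y\}$ be the class of $y$ in $\mathcal P$. Since $y$ and $z$ are nonadjacent, $z\notin C$. In $\mathcal Q$, move all vertices of $C$ into the class $\{y\}$. The result is an optimal partition in which $z$ is still a singleton. It keeps every class shared with $\mathcal P$ and gains $C$, a contradiction.

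Also $u$ is not a singleton of $\mathcal Q$, because it is adjacent to $z$. Since $\mathcal P$ has the fewest singletons, those of $\mathcal Q$ are therefore exactly those of $\mathcal P$, with $u$ replaced by $z$. But $z$ is closer to $v$ than $u$ is, a contradiction. ∎

**Lemma 3.** *Let $S$ be a random clique of a graph $F$, possibly empty. If $p(v):=\Pr(v\in S)>0$ for every vertex $v$, then*
$$\theta(F)^2\le\sum_{v\in V(F)}\frac1{p(v)}.$$

*Proof.* We use induction on $|V(F)|$; the case of no vertices is trivial. Put $k=\theta(F)$. Intersecting $S$ with an induced subgraph gives a random clique of that subgraph with the same probabilities $p(v)$. So we may assume that $\theta(F-v)<k$ for every $v$.

Suppose $F$ is connected. The expectation of $\sum_{v\in S}1/p(v)$ is $|V(F)|$, which is at least $2k-1$ by Lemma 2. Hence some clique $C$ has $\sum_{v\in C}1/p(v)\ge2k-1$. Since $\theta(F-C)\ge k-1$, induction gives
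$$\sum_{v\in V(F)}\frac1{p(v)}\ge(2k-1)+(k-1)^2=k^2.$$

Otherwise $F$ is the disjoint union of two smaller graphs $F_1,F_2$. Put $k_i=\theta(F_i)$, and let $\alpha_i>0$ be the probability that $S$ meets $F_i$. Then $k_1+k_2=k$ and $\alpha_1+\alpha_2\le1$. Conditioned on meeting $F_i$, the set $S$ is a random clique of $F_i$ with probabilities $p(v)/\alpha_i$. Induction and Cauchy–Schwarz give
$$\sum_{v\in V(F)}\frac1{p(v)}\ge\frac{k_1^2}{\alpha_1}+\frac{k_2^2}{\alpha_2}\ge\frac{(k_1+k_2)^2}{\alpha_1+\alpha_2}\ge k^2.\qquad∎$$

## 3. A fair game

Put one token on each vertex of $G$. A *move* takes two nonadjacent occupied vertices and transfers the whole pile of one to the other. An empty vertex thus stays empty. A position reached by moves is *final* if its occupied vertices form a clique.

To play at random, go through the non-edges $uv$ of $G$ in any fixed order. If $u$ or $v$ is empty, do nothing. If they hold $a>0$ and $b>0$ tokens respectively, give all $a+b$ tokens to $u$ with probability $a/(a+b)$, and otherwise give them to $v$. Afterwards every non-edge has an empty end, so the position is final. Let $X=(X_v)_{v\in V(G)}$ be its list of pile sizes.

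For a list $x$ of numbers, define
$$f_t(x)=\sum_{|I|=t}\ \prod_{i\in I}x_i^2,$$
where $I$ runs over the $t$-sets of indices. Zero entries do not affect $f_t$.

**Lemma 4.** *For every $t$ and every order of the non-edges, $\mathrm{CC}_t(G)^2\le\mathbb E f_t(X)$.*

*Proof.* For a $t$-clique $T$, put $Y_T=\prod_{v\in T}X_v$. A step of the game changes at most one pile on $T$, since $T$ contains no non-edge. Given the current position, the step preserves the expected size of that pile. It therefore preserves the expected product of the piles on $T$, and so $\mathbb EY_T=1$.

Let $K$ be the clique of vertices occupied at the end, and put $p(T)=\Pr(T\subseteq K)$. Since $Y_T=0$ unless $T\subseteq K$, Cauchy–Schwarz gives
$$1=(\mathbb EY_T)^2\le p(T)\,\mathbb E[Y_T^2].$$
In particular $p(T)>0$.

Let $F$ be the graph whose vertices are the $t$-cliques of $G$, two being adjacent when their union is a clique. The union of the members of any clique of $F$ is a clique of $G$, so $\mathrm{CC}_t(G)\le\theta(F)$. The $t$-subsets of $K$ form a random clique of $F$. By Lemma 3,
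$$\mathrm{CC}_t(G)^2\le\sum_T\frac1{p(T)}\le\mathbb E\sum_TY_T^2=\mathbb Ef_t(X).\qquad∎$$

## 4. An inequality for integers

**Lemma 5.** *Let $x$ be a list of $k$ positive integers with sum $n\ge4$. Suppose that $k\le4$ or $n\ge7$. Then $f_4(x)\le P_4(n)^2$, with equality only if $k=4$ and $x$ is balanced.*

*Proof.* If $k<4$, then $f_4(x)=0$. If $k=4$, then $f_4(x)$ is the square of the product of the entries, and the claim is clear. It remains to show that, for $n\ge7$, a list maximizing $f_4$ among lists of all lengths with sum $n$ cannot have $k\ge5$. Suppose $x$ is such a list.

Take any two entries $a,b$. Let $E_j$ be the value of $f_j$ on the other $k-2$ entries, so that $E_2,E_3>0$. Then
$$f_4(x)=E_4+(a+b)^2E_3+ab\,(abE_2-2E_3).\tag{1}$$
The last term is a quadratic in $ab$ that is strictly increasing for $ab\ge E_3/E_2$. So the following holds, even for positive real entries:

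$(*)$ *If $abE_2\ge E_3$, then moving $a$ and $b$ closer together with their sum fixed strictly increases $f_4$.*

Merging $a$ and $b$ into one entry deletes the last term of (1). Maximality therefore gives $abE_2\ge2E_3$ for every pair of entries. By $(*)$, $x$ is balanced.

Now let $a,b$ be the two smallest entries. Every other entry has square at least $ab$. Each pair of other entries lies in $k-4$ triples of other entries, so
$$3E_3\ge(k-4)\,abE_2\ge2(k-4)E_3.$$
Thus $k=5$. For $n=7,8,9$, the balanced lists of length five give $f_4=56,\,176,\,512$, while $P_4(n)^2=64,\,256,\,576$. Hence $n\ge10$.

Put $s=\lfloor n/5\rfloor\ge2$. Then $x$ lies in the compact set of real vectors in $[s,s+1]^5$ with sum $n$. If $a,b,c,d,e$ are the entries of such a vector in any order, then
$$\frac{abE_2}{E_3}=ab\left(\frac1{c^2}+\frac1{d^2}+\frac1{e^2}\right)\ge3\left(\frac23\right)^2>1.$$
By $(*)$, the maximum of $f_4$ on this set is attained at the constant vector. So $f_4(x)\le5(n/5)^8$.

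Finally, according to $n$ modulo 4, the number $256P_4(n)$ equals $n^4$, $(n^2-4)^2$ or $n^4-6n^2\pm8n-3$. For $n\ge10$, each of these is at least $(n^2-4)^2\ge(24n^2/25)^2$. Therefore
$$P_4(n)^2\ge\frac{81}{16}\left(\frac n5\right)^8>5\left(\frac n5\right)^8\ge f_4(x),$$
contradicting maximality. ∎

## 5. Proof of Theorem 1

First suppose that $n\le6$ and $G$ contains a $K_5$. This clique, together with the closed neighbourhood of the sixth vertex if there is one, covers all 4-cliques. So $\mathrm{CC}_4(G)\le n-4<P_4(n)$.

In every other case, Lemma 5 applies to the nonempty piles of every final position. With Lemma 4, this gives the bound:
$$\mathrm{CC}_4(G)^2\le\mathbb Ef_4(X)\le P_4(n)^2.\tag{2}$$

Suppose that $\mathrm{CC}_4(G)=P_4(n)$. Then equality holds in (2) for every order of the non-edges. Any given final position has positive probability for some order: list first the non-edges used to reach it, in the order they were used. By Lemma 5, *every final position consists of exactly four nonempty piles, with balanced sizes.*

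Suppose that some vertex $z$ is adjacent to neither end of an edge $uv$. Extend $\{u,v\}$ to a maximal clique $Q$. Every vertex outside $Q\cup\{z\}$ has a non-neighbour in $Q$; move its token there. We can now reach a final position in two ways:

- Move the pile on $z$ to $v$. This leaves $|Q|$ piles.
- Move the pile on $u$ to $z$, and then the pile on $z$ to $v$. This leaves $|Q|-1$ piles.

These numbers cannot both be four. So non-adjacency is an equivalence relation, which means that $G$ is complete multipartite. In a final position on such a graph, the pile sizes are the part sizes. Hence $G\cong T_{n,4}$. Conversely, $\mathrm{CC}_4(T_{n,4})=P_4(n)$. ∎

## 6. A by-product for 5-cliques

This section is not needed for Theorem 1.

**Theorem 6.** *Every graph $G$ on $n\ge29$ vertices satisfies $\mathrm{CC}_5(G)\le P_5(n)$, with equality if and only if $G\cong T_{n,5}$.*

*Proof.* By Lemma 4 and the equality argument of Section 5, it suffices to show that a list $x$ of positive integers with sum $n$ that maximizes $f_5$ cannot have length $k\ge6$. Suppose it does.

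Identity (1) and statement $(*)$ hold with all subscripts raised by one. As before, $x$ is balanced, and its two smallest entries satisfy
$$4E_4\ge(k-5)\,abE_3\ge2(k-5)E_4.$$
So $k\in\{6,7\}$ and $s=\lfloor n/k\rfloor\ge4$. For any two entries $a,b$ of a vector in $[s,s+1]^k$,
$$4E_4\le(k-5)(s+1)^2E_3\le4s^2E_3\le4abE_3.$$
The averaging argument of Lemma 5 now gives
$$f_5(x)\le\binom k5\left(\frac nk\right)^{10}\le6\left(\frac n6\right)^{10}<0.97\left(\frac n5\right)^{10}.$$

Let $r\in\{0,\dots,4\}$ be the residue of $n$ modulo 5. Then
$$\frac{P_5(n)}{(n/5)^5}=\left(1+\frac{5-r}{n}\right)^r\left(1-\frac rn\right)^{5-r}.$$
For fixed $r$ this is nondecreasing in $n$, since its logarithmic derivative is $\frac{r(5-r)}{n}\left(\frac1{n-r}-\frac1{n+5-r}\right)\ge0$. For $n=29,\dots,33$ we have $P_5(n)=6480,\,7776,\,9072,\,10584,\,12348$, and in each case the ratio exceeds $0.985$. Since $0.985^2>0.97$, we get $f_5(x)<P_5(n)^2$ for all $n\ge29$, contradicting maximality. ∎
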